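\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\calR{\mathcal R}
\def\calF{\mathcal F}
\def\calM{\mathcal M}

\begin{document}

\title[The height of a $q$-holonomic sequence]{The height of a $q$-holonomic
sequence is bounded, logarithmic, linear or quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a nonzero algebraic number that is not a root of unity. We solve
the height gap problem for linear $q$-difference equations: we determine the
possible growth rates of the Weil height of a $q$-holonomic sequence, and more
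generally of a quotient of two such sequences. On each residue class to a
suitable modulus the height is bounded, logarithmic, linear or quadratic,
where the quadratic lower bound holds outside a set of arbitrarily small
density. The first three cases occur exactly for quotients of generalized
power sums. The proof carries Garoufalidis's WKB analysis from a formal
variable $q$ to a place at which the number $q$ is small. There it makes an
interpolation determinant vanish, and the theorems of Szemer\'edi and
Skolem--Mahler--Lech turn the resulting finite relation into an identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

The logarithmic Weil height $h$ measures the arithmetic complexity of an
algebraic number. For a fraction in lowest terms, $h(A/B)=\log\max(|A|,|B|)$.
When a power series $\sum a_nz^n$ solves a linear functional equation, one
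expects only a few growth rates of $h(a_n)$ to be possible. The
\emph{height gap problem} asks for their list. There are three classical
types of equations.

For Mahler equations the problem was solved by Adamczewski, Bell and Smertnig
\cite{ABS}. The rates are $1$, $\log\log n$, $\log n$, $\log^2n$ and $n$. For
differential equations, Bell, Nguyen and Zannier found a gap between $1$ and
$\log n$ \cite{BNZ1,BNZ2}. They asked for a full classification, and pointed
out its link with an old open problem on Siegel's $E$-functions. See also
\cite{K+} for the hypergeometric case.

This paper treats the third type, $q$-difference equations. Here the generic
rate is $n^2$. To our knowledge only the gap between $1$ and $\log n$ was
known, as a case of a theorem of Bell, Hu and Satriano on orbits of rational
maps \cite{BHS}. There are also rationality criteria of B\'ezivin--Boutabaa
\cite{BB} and Di Vizio \cite{DV}. These require control of the \emph{common}
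denominator of $a_0,\dots,a_n$, which is far stronger than a bound on $h(a_n)$.
For example, $1/(2^n-1)$ has linear height, while the logarithm of the common
denominator of its first $n$ values grows quadratically.

We find all the gaps, including the one between $n$ and $n^2$. Since the
$q$-factorial has height of order $n^2$, this last gap is the $q$-analogue of
the one between $n$ and $n\log n$ which is at stake in Siegel's problem.

Our starting point is the work of Garoufalidis \cite{Ga}. For a variable $q$,
he used the Newton polygon, WKB solutions at $q=0$ and the
Skolem--Mahler--Lech theorem to show that the order at $q=0$ of a
$q$-holonomic sequence is eventually a quadratic quasi-polynomial. That is a
statement about one valuation. The height involves all valuations at once, and
its main term need not come from any finite set of them. Nevertheless, we show
that WKB analysis at a single place, together with the product formula,
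determines its order of growth.

\subsection{The height of a $q$-holonomic sequence}

Throughout, $q\in\Qb^*$ is not a root of unity. A sequence $a=(a_n)$ of
algebraic numbers is \emph{$q$-holonomic} if
\begin{equation}
\label{eq.rec}
p_m(q^n)\,a_{n+m}+\dots+p_0(q^n)\,a_n=0
\end{equation}
for all large $n$, where $p_i\in\Qb[x]$ and $p_0p_m\neq0$. Equivalently,
$f(z)=\sum a_nz^n$ satisfies a nontrivial equation $\sum_iP_i(z)f(q^iz)=0$
with $P_i\in\Qb[z]$.

A \emph{generalized power sum} is a finite sum $\sum_\mu u_\mu(n)\mu^n$ with
$\mu\in\Qb^*$ and $u_\mu\in\Qb[n]$. A \emph{class} is a residue class of
positive integers. Two sequences \emph{agree on} a class $\pi$ if they are
equal at all large $n\in\pi$. The \emph{upper density} of a set $E$ is
$\limsup_X|E\cap[1,X]|/X$.

\begin{theorem}
\label{thm.1}
Let $a$ and $b$ be $q$-holonomic, with $b_n\ne0$ for large $n$, and let
$c_n=a_n/b_n$. There are $N\geq1$ and $C>0$ such that on each class $\pi$
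modulo $N$ exactly one of the following holds.
\begin{itemize}
\item[(a)] $c$ agrees on $\pi$ with a rational function of $n$, of degree $e$
say, and $h(c_n)=e\log n+O(1)$ for $n\in\pi$.
\item[(b)] $c$ agrees on $\pi$ with a quotient of two generalized power sums,
and $n/C\le h(c_n)\le Cn$ for all large $n\in\pi$.
\item[(c)] $h(c_n)\le Cn^2$ for large $n$, and for every $\epsilon>0$ there is
$\delta>0$ such that $h(c_n)>\delta n^2$ for all $n\in\pi$ outside a set of
upper density less than $\epsilon$.
\end{itemize}
\end{theorem}

Theorem \ref{thm.1} will be deduced from Theorems \ref{thm.2} and \ref{thm.3}
below. For $b=1$ the description can be sharpened.

\begin{corollary}
\label{cor.gap}
Let $a$ be $q$-holonomic.
\begin{itemize}
\item[(a)] $h(a_n)=o(n^2)$ if and only if $h(a_n)=O(n)$, if and only if
$P(q^n)a_n$ is eventually a generalized power sum for some nonzero
$P\in\Qb[x]$.
\item[(b)] $h(a_n)=o(n)$ if and only if $h(a_n)=O(\log n)$, if and only if
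$a_n$ is eventually a quasi-polynomial.
\item[(c)] $h(a_n)=o(\log n)$ if and only if $h(a_n)=O(1)$, if and only if
$a_n$ is eventually periodic.
\end{itemize}
\end{corollary}

The sequences $1$, $n$, $1/(q^{n+1}-1)$ and $q^{n^2}$ realize the four rates.

\begin{remark}
\label{rem.dyn}
Let $\Phi(x,y)=(qx,A(x)y)$, where $A$ is a square matrix over $\Qb(x)$. The
coordinates of a well-defined orbit $\Phi^n(x_0,y_0)$ with $x_0\neq0$ are
$q$-holonomic, and so is any polynomial in them. Hence Theorem \ref{thm.1}
applies to $F(\Phi^n(x_0,y_0))$ for every rational function $F$ whose
denominator does not vanish on the orbit. For these maps it completes the gap
theorem of \cite{BHS} to a full list of growth rates.
\end{remark}

\begin{remark}
\label{rem.dml}
We do not prove that the exceptional set in (c) is finite. That would imply
the Skolem--Mahler--Lech theorem for $q$-holonomic sequences, a case of the
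dynamical Mordell--Lang conjecture that is left open in \cite{GX}.
\end{remark}

\subsection{The Newton polygon and WKB sums at a place}

By Kronecker's theorem and the product formula, there is an absolute value
$|\cdot|$ on $\Qb$, extending the usual or a $p$-adic one, with
\[
|q|<1.
\]
We fix one. Let $o_i$ be the order of $p_i$ at $x=0$, with $o_i=\infty$ if
$p_i=0$. The \emph{Newton polygon} of \eqref{eq.rec} is the lower convex hull
of the points $(i,o_i)$. After dividing by a power of $x$ we may assume that
$\min o_i=0$, and we put
\[
\chi(z)=\sum_{i=0}^mp_i(0)z^i\neq0 .
\]

\begin{theorem}
\label{thm.2}
Let $a$ satisfy \eqref{eq.rec}.
\newline
{\rm (a)} If $a$ is not eventually zero, there are a slope $-\gamma\in\BQ$ of
the Newton polygon and a constant $R$ such that, for large $n$,
\[
|a_n|\le R^n|q|^{\gamma n^2/2},\qquad
\max_{0\le j<m}|a_{n+j}|=|q|^{\gamma n^2/2+o(n^2)} .
\]
{\rm (b)} Suppose that $|a_n|\le R^n$ for large $n$. There is $C\ge1$ with the
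following property. For all integers $1\le k\le\ell\le T/C$ there is a
$\Qb$-linear combination $a^*(t)$ of the functions
\[
t^j(\lambda q^i)^t\qquad
(0\le j<m,\quad 0\le i<k,\quad \lambda\ne0,\ \chi(\lambda)=0)
\]
such that
\begin{equation}
\label{eq.approx}
|a_{T+t}-a^*(t)|\le e^{C(T+\ell^2)}\,|q|^{kT}\qquad(0\le t\le\ell).
\end{equation}
\end{theorem}

The function $a^*$ plays the role of a WKB sum of \cite{Ga}, truncated after
$k$ powers of $q^n$. The upper bound in (a) is a $q$-Gevrey estimate of the
kind found in \cite{Be2,Ra,BB}. We include a proof of the theorem because we
need the lower bound in (a) and the uniformity in $k$ in (b).

\subsection{Sequences of subquadratic height}
\label{sub.F}

We identify sequences that are equal for all large $n$. Put $(La)_n=a_{n+1}$
and $(Ma)_n=q^na_n$, so that $LM=qML$. The sequences $S(q^n)$ with
$S\in\Qb(x)$ form a field $\Qb(q^n)$. A sequence is $q$-holonomic exactly when
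its shifts span a finite-dimensional space over this field. If that dimension
is at most $m$, then for every $d\geq1$ there is a nontrivial relation
\begin{equation}
\label{eq.recd}
\sum_{i=0}^mp_{d,i}(q^n)\,a_{n+id}=0,\qquad p_{d,i}\in\Qb[x].
\end{equation}

The group $\mu_\infty$ of roots of unity is divisible. So we can write
$\Qb^*=\mu_\infty\times\Gamma$ with $q\in\Gamma$. The group $\Gamma$ is
uniquely divisible, and rational powers of $q$ will be taken in $\Gamma$. Let
$\calR$ be the ring of generalized power sums with all $\mu$ in $\Gamma$.

The Skolem--Mahler--Lech theorem \cite{Le} says that the zeros of a
generalized power sum form a finite union of classes, up to a finite set.
Distinct elements of $\Gamma$ have distinct $d$-th powers, so a nonzero
element of $\calR$ cannot vanish on a class. Therefore
\begin{equation}
\label{eq.sml}
\text{a nonzero element of $\calR$ has only finitely many zeros.}
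\end{equation}
Thus the quotients of elements of $\calR$ form a field of sequences $\calF$.
It contains $\Qb(q^n)$, and $L\calF=\calF$.

\begin{theorem}
\label{thm.3}
Let $c$ be as in Theorem \ref{thm.1} and let $\pi$ be a class. Suppose that
the upper density of $\{n\in\pi: h(c_n)\le\delta n^2\}$ does not tend to $0$
as $\delta\to0$. Then $c$ agrees with an element of $\calF$ on some class
contained in $\pi$.
\end{theorem}

\subsection{An example}
\label{sub.example}

Let $q=2$ and
\[
A_n=\prod_{k=0}^{n-1}(3\cdot2^k-1),\qquad
B_n=\prod_{k=0}^{n-1}(5\cdot2^k-1),\qquad c_n=\frac{A_n}{B_n}.
\]
In lowest terms, $c_1,\dots,c_6$ are
\[
\frac12,\quad\frac5{18},\quad\frac{55}{342},\quad\frac{1265}{13338},\quad
\frac{59455}{1053702},\quad\frac{297275}{8817822}.
\]
Here $|\cdot|$ is the $2$-adic absolute value. The Newton polygon of the
recursion $(5\cdot2^n-1)c_{n+1}-(3\cdot2^n-1)c_n=0$ is a horizontal segment,
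and $\chi(z)=1-z$. At every fixed place $w$ we have $\log|c_n|_w=O(n)$, so no
finite set of places detects quadratic height. However, we check in Section
\ref{sub.cor} that every class falls under case (c) of Theorem \ref{thm.1}.
Thus for each $\epsilon>0$ there is $\delta>0$ such that
\[
\gcd(A_n,B_n)\le e^{-\delta n^2}B_n
\]
outside a set of upper density less than $\epsilon$.

\subsection{Plan of the paper}

Section \ref{sec.wkb} proves Theorem \ref{thm.2}. Part (a) comes from a
maximum principle. Part (b) uses products of operators $L-\lambda q^i$, which
also appear in B\'ezivin's work on values of $q$-series \cite{Be3}.

Section \ref{sec.det} proves Theorem \ref{thm.3}. We multiply $a$ and $b$ by a
large space of generalized power sums, in the spirit of Corvaja and Zannier
\cite{CZ}. An interpolation determinant, as in \cite{La}, then gives a relation
on a long interval. A zero estimate modelled on Shidlovskii's lemma \cite{Sh}
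extends the relation to a class. The use of Szemer\'edi's theorem for zeros of
recursive sequences goes back to \cite{Be1}.

Section \ref{sec.end} deduces Theorem \ref{thm.1} and Corollary \ref{cor.gap}.

\section{Proof of Theorem \ref{thm.2}}
\label{sec.wkb}

\subsection{The exponent of a solution}

Suppose that $a$ is not eventually zero, and put
\[
Y_n=\max_{0\le j<m}|a_{n+j}|,\qquad
\gamma=\limsup_{n\to\infty}\frac{2\log Y_n}{n^2\log|q|}.
\]
Solving \eqref{eq.rec} for $a_{n+m}$ and for $a_n$ gives
$C^{-n}Y_n\le Y_{n+1}\le C^nY_n$ for large $n$. So $Y_n\neq0$ for large $n$,
and $\gamma$ is finite. Call a real number $\sigma$ \emph{critical} if
$\min_i(o_i+\sigma i)$ is attained at least twice, that is, if $-\sigma$ is a
slope of the Newton polygon.

\begin{lemma}
\label{lem.max}
Suppose that $\sigma_1<\min(\gamma,\sigma_2)$ and that $(\sigma_1,\sigma_2)$
contains no critical number. Then $|a_n|\le R^n|q|^{\sigma_2n^2/2}$ for some
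$R$ and all large $n$.
\end{lemma}

\begin{proof}
A single index $i_0$ minimizes $o_i+\sigma i$ for all
$\sigma\in[\sigma_1,\sigma_2]$. Let $B>1$, and let $\omega_n$ be positive
weights with
\begin{equation}
\label{eq.weights}
B|q|^{\sigma_2n}\le\omega_{n+1}/\omega_n\le B^{-1}|q|^{\sigma_1n}
\qquad(n\ge n_0).
\end{equation}
If $n_0$ is large, then for $i\neq i_0$ and $n\geq n_0$ we have
\[
\frac{|p_i(q^n)|\,\omega_{n+i}}{|p_{i_0}(q^n)|\,\omega_{n+i_0}}
\le\frac CB\,|q|^{n(o_i-o_{i_0}+\sigma(i-i_0))}\le\frac CB .
\]
Here $\sigma=\sigma_1$ if $i>i_0$ and $\sigma=\sigma_2$ if $i<i_0$, and $C$ is
independent of $B$ and $\omega$. Fix $B\geq2mC$ and put
$\beta_n=|a_n|/\omega_n$. Then \eqref{eq.rec} gives
\[
\beta_{n+i_0}\le\tfrac12\max_{0\le i\le m}\beta_{n+i}\qquad(n\ge n_0).
\]
Hence on any interval $[n_0,n']$ the maximum of $\beta$ is attained among the
first $m$ or the last $m$ indices.

Fix $\sigma_0$ with $\sigma_1<\sigma_0<\min(\gamma,\sigma_2)$, and enlarge
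$n_0$ so that $B|q|^{\sigma_0n}\le B^{-1}|q|^{\sigma_1n}$ for $n\ge n_0$. For
$n_1\ge n_0+m$, define $\omega_{n_0}=1$ and
\[
\omega_{n+1}/\omega_n=
\begin{cases}
B|q|^{\sigma_2n}& \text{if } n_0\le n<n_1,\\
B|q|^{\sigma_0n}& \text{if } n\ge n_1 .
\end{cases}
\]
These weights satisfy \eqref{eq.weights}. For fixed $n_1$ we have
$\omega_n=|q|^{\sigma_0n^2/2+O(n)}$. Since $\sigma_0<\gamma$, the quantity
$\max_{0\le j<m}\beta_{n+j}$ tends to $0$ along a subsequence. Therefore
\[
\beta_n\le\max_{0\le j<m}\beta_{n_0+j}\qquad(n\ge n_0).
\]
The right side does not depend on $n_1$. Letting $n_1\to\infty$ proves the
lemma.
\end{proof}

Apply the lemma with $\sigma_2=\gamma$ and $\sigma_1$ slightly smaller. This
gives the upper bound in Theorem \ref{thm.2}(a). The upper bound shows that
the $\limsup$ defining $\gamma$ is a limit, which is the second assertion. If
$\gamma$ were not critical, we could take $\sigma_2>\gamma$ in the lemma,
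contradicting the definition of $\gamma$. This proves part (a).

\subsection{Truncated WKB sums}

Choose $R\geq1$ and $n_0\geq1$ so that \eqref{eq.rec} and $|a_n|\le R^n$ hold
for $n\ge n_0$. Write the recursion as
\begin{equation}
\label{eq.op}
\chi(L)a=-\sum_{j=1}^JM^j\theta_j(L)a,\qquad\theta_j\in\Qb[z],
\end{equation}
and put
\[
y^{(k)}=\prod_{i=0}^{k-1}\chi(q^{-i}L)\,a,\qquad y^{(0)}=a .
\]

\begin{lemma}
\label{lem.wkb}
There is $C_0$ such that $|y^{(k)}_n|\le C_0^kR^n|q|^{kn}$ for all $k\ge0$
and $n\ge n_0$.
\end{lemma}

\begin{proof}
For $k\geq1$, apply $\prod_{i=1}^{k-1}\chi(q^{-i}L)$ to \eqref{eq.op} and use
$LM^j=q^jM^jL$. We obtain
\[
y^{(k)}=-\sum_{j=1}^JM^jS_{j,k}(L)\,y^{(\max(k-j,0))},\qquad
S_{j,k}(z)=\theta_j(z)\prod_{i=1}^{\min(j,k)-1}\chi(q^{j-i}z).
\]
Only finitely many different polynomials $S_{j,k}$ occur. Choose $C_0\ge1$
with $J\sum_i|s_i|R^i\le C_0$ for each such polynomial $\sum_i s_iz^i$. Since
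$j+\max(k-j,0)\ge k$, the bound follows by induction on $k$.
\end{proof}

Factor $\chi(z)=\alpha z^e\prod_{\nu=1}^g(z-\lambda_\nu)$ with
$\alpha\neq0$ and $\lambda_\nu\ne0$, and let
\[
\Psi_k(z)=\prod_{i=0}^{k-1}\prod_{\nu=1}^g(z-\lambda_\nu q^i).
\]
Then $y^{(k)}=\alpha^kq^{-(e+g)k(k-1)/2}L^{ek}\Psi_k(L)a$. So Lemma
\ref{lem.wkb} gives
\begin{equation}
\label{eq.psi}
|(\Psi_k(L)a)_n|\le e^{O(n+k^2)}|q|^{kn}\qquad(n\ge n_0+ek).
\end{equation}
For $C$ large, the condition $k\le T/C$ implies $T\ge n_0+ek$.

Let $a^*$ be the solution of $\Psi_k(L)a^*=0$ with $a^*(t)=a_{T+t}$ for
$0\le t<gk$. If $g=0$, this means $a^*=0$. As $q$ is not a root of unity,
each root of $\Psi_k$ has multiplicity at most $g\le m$. So $a^*$ has the form
stated in the theorem.

The difference $y(t)=a_{T+t}-a^*(t)$ vanishes for $0\le t<gk$. By
\eqref{eq.psi}, it satisfies $|\Psi_k(L)y(t)|\le e^{O(T+\ell^2)}|q|^{kT}$ for
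$0\le t\le\ell$. The polynomial $\Psi_k$ is monic, and the absolute values of
its coefficients have sum $e^{O(k)}$. Solving for $y(t)$ in at most $\ell+1$
steps therefore loses a factor $e^{O(k\ell)}$. This gives \eqref{eq.approx}
and completes the proof of Theorem \ref{thm.2}. \qed

\section{Proof of Theorem \ref{thm.3}}
\label{sec.det}

\subsection{Progressions and zeros}

\begin{lemma}
\label{lem.sz}
Given $\rho>0$ and $s\ge2$, there are $d_0\geq1$ and $\rho'>0$ such that the
following holds for all large $\ell$. If $E$ consists of at least $\rho\ell$
out of $\ell$ consecutive integers, then some class of modulus $d\le d_0$
contains at least $\rho'\ell$ integers $n$ with $n,n+d,\dots,n+(s-1)d\in E$.
\end{lemma}

\begin{proof}
By Szemer\'edi's theorem \cite{Sz}, there is $d_0$ such that any $\rho d_0/2$
out of $d_0$ consecutive integers contain an $s$-term progression. Cut the
interval into blocks of length $d_0$. At least $\rho\ell/(2d_0)-1$ blocks
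contain at least $\rho d_0/2$ elements of $E$, and hence a progression. There
are at most $d_0^2$ possibilities for its difference $d$ and its class modulo
$d$. So $\rho'=\rho/(4d_0^3)$ works.
\end{proof}

\begin{lemma}
\label{lem.zero}
Let $A$ be an $s\times s$ matrix over $\Qb(x)$ with no pole at $q^n$ for
$n\ge n_0$, and let $Z_n\in\Qb^s$ satisfy $Z_{n+1}=A(q^n)Z_n$ for $n\ge n_0$.
For each $d\geq1$ there is a constant $C_d$ with the following property. Let
$P\in\Qb[x]^s$ be a row vector of degree at most $\nu$, and put
$\xi_n=P(q^n)Z_n$. Then for all $n\ge n_0$, with at most $s\nu+C_d$ exceptions,
\[
\xi_n=\xi_{n+d}=\dots=\xi_{n+(s-1)d}=0\quad\Longrightarrow\quad
\xi_{n+jd}=0\ \text{ for all } j\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume $P\neq0$. Put $P_0=P$ and
$P_{j+1}(x)=P_j(q^dx)A(q^{d-1}x)\cdots A(x)$. For $n\geq n_0$, each $P_j$ is
regular at $q^n$ and $\xi_{n+jd}=P_j(q^n)Z_n$.

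Let $e\le s$ be the first index for which $P_e$ lies in the $\Qb(x)$-span of
$P_0,\dots,P_{e-1}$. By induction, every $P_j$ lies in this span. Choose a
nonzero $e\times e$ minor of the matrix with rows $P_0,\dots,P_{e-1}$. After
multiplication by a polynomial that depends only on $A$ and $d$, the minor
becomes a polynomial of degree at most $s\nu+C_d$. So it vanishes at $q^n$ for
at most $s\nu+C_d$ values of $n\geq n_0$.

For any other $n\geq n_0$, Cramer's rule shows that each $P_j(q^n)$ is a
linear combination of $P_0(q^n),\dots,P_{e-1}(q^n)$. The implication follows.
\end{proof}

\subsection{Reduction to the case of slope zero}
\label{sub.reduce}

Choose $m\ge2$ so that both $a$ and $b$ satisfy relations \eqref{eq.recd}. By
hypothesis, the sets $G_\delta=\{n\in\pi:h(c_n)\le\delta n^2\}$ have upper
density bounded below by a positive constant. Apply Lemma \ref{lem.sz} with
$s=m$ to intervals $[1,X]$. We obtain $\rho'>0$ and a class $\pi_1$, of
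modulus $d$, such that
\begin{equation}
\label{eq.starts}
\{n\in\pi_1: n,n+d,\dots,n+(m-1)d\in G_\delta\}
\end{equation}
has upper density at least $\rho'$. Only finitely many classes can arise, and
$G_\delta$ shrinks with $\delta$. So one class $\pi_1$ works for all
$\delta>0$. It is contained in $\pi$, because $m\geq2$.

Multiply $a$ and $b$ by the indicator function of $\pi_1$. The products still
satisfy \eqref{eq.recd}, which is a recursion of order at most $md$. Let
$\gamma$ be the smaller of their exponents in Theorem \ref{thm.2}(a), where an
eventually zero sequence has exponent $+\infty$. Then $\gamma\in\BQ$, since
$b_n\neq0$ for large $n$. Put
\[
a'_n=q^{-\gamma n^2/2}\,1_{\pi_1}(n)\,a_n,\qquad
b'_n=q^{-\gamma n^2/2}\,1_{\pi_1}(n)\,b_n .
\]
These sequences are $q^{1/e}$-holonomic, where $e$ is the denominator of
$\gamma$. By Theorem \ref{thm.2}(a) they grow at most exponentially, and for
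$n\in\pi_1$ we have
\[
\max_{0\le i<m}\max\bigl(|a'_{n+id}|,|b'_{n+id}|\bigr)\geq e^{-o(n^2)} .
\]
In particular, each progression counted in \eqref{eq.starts} has a term at
which this lower bound holds.

Rename $a',b',q^{1/e}$ as $a,b,q$. This does not change $\calF$. We have
reached the following situation.
\begin{itemize}
\item $a$ and $b$ are $q$-holonomic, and $|a_n|,|b_n|\le R^n$ for large $n$.
\item For large $n\in\pi_1$ we have $b_n\neq0$ and $c_n=a_n/b_n$.
\item There is $\rho>0$ such that, for every $\delta>0$, the set
\[
E_\delta=\bigl\{n\in\pi_1:\ h(c_n)\le\delta n^2,\ \
\max(|a_n|,|b_n|)\ge e^{-\delta n^2}\bigr\}
\]
has upper density greater than $2\rho$.
\end{itemize}

\subsection{Spaces of generalized power sums}

From now on, $m\geq1$ is an upper bound for the orders of recursions
\eqref{eq.rec} for the new $a$ and $b$. Write each nonzero root of the two
polynomials $\chi$ as $\zeta\lambda$, with $\zeta\in\mu_\infty$ and
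$\lambda\in\Gamma$. Let $\Lambda$ consist of these $\lambda$ and of $1$.

Replace $\pi_1$ by a subclass whose modulus is divisible by the order of each
$\zeta$. As before, for a suitable subclass and a smaller $\rho$, the three
properties above persist. For fixed $T$, each $\zeta^t$ is now constant on
$\{t:T+t\in\pi_1\}$.

Let $V_k\subset\calR$ be the $\Qb$-span of the monomials
\[
t^j(\lambda q^i)^t\qquad(0\le j<m,\quad 0\le i<k,\quad\lambda\in\Lambda).
\]
By Theorem \ref{thm.2}(b), for $1\le k\le\ell\le T/C$ there are
$a^*,b^*\in V_k$ such that
\begin{equation}
\label{eq.ab}
|a_{T+t}-a^*(t)|,\ |b_{T+t}-b^*(t)|\le e^{C(T+\ell^2)}|q|^{kT}
\qquad(0\le t\le\ell,\ T+t\in\pi_1).
\end{equation}

Let $V_k^r$ be the span of the products of $r$ elements of $V_k$, and let
$\Lambda^r$ be the set of products of $r$ elements of $\Lambda$. Both increase
with $r$. The space $V_k^r$ is spanned by monomials $t^j(\mu q^i)^t$ with
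$0\le j<rm$, $0\le i<rk$ and $\mu\in\Lambda^r$. Hence
\[
k\le\dim V_k^r\le m\,r^2(r+1)^{|\Lambda|}\,k .
\]
The factor in front of $k$ is a polynomial in $r$. So there is $r_0$,
independent of $k$, such that for every $k$ some $r\le r_0$ satisfies
\begin{equation}
\label{eq.slow}
\dim V_k^{r+1}\le\tfrac32\dim V_k^r .
\end{equation}

\subsection{An interpolation determinant}

\begin{proposition}
\label{prop.det}
There is $C_1\geq1$ with the following property. Suppose that $T$ is large,
$1\le k\le\ell\le T/C$, $\delta>0$, and
\begin{equation}
\label{eq.cond}
kT>C_1(\delta T^2+\ell^2+T).
\end{equation}
Then there are $f,g\in V_k^{r_0}$, not both zero, such that
\[
f(n-T)\,a_n+g(n-T)\,b_n=0\qquad\text{for all } n\in E_\delta\cap[T,T+\ell).
\]
\end{proposition}

\begin{proof}
Implied constants below do not depend on $k,\ell,T$ or $\delta$. Choose
$r\le r_0$ as in \eqref{eq.slow}. Let $f_1,\dots,f_D$ be a basis of $V_k^r$
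consisting of monomials, so that $D=O(k)$. Consider the matrix whose row for
$n=T+t\in E_\delta\cap[T,T+\ell)$ is
\[
\bigl(f_1(t)a_n,\dots,f_D(t)a_n,\ f_1(t)b_n,\dots,f_D(t)b_n\bigr).
\]
It suffices to show that its rank is less than $2D$. Suppose instead that some
$2D\times2D$ submatrix $X$ has determinant $\Delta\ne0$.

Fix a number field $K$ containing $q$, $\Lambda$ and all $a_n,b_n$. For a
place $w$ of $K$, let $|\cdot|_w$ extend the standard absolute value of $\BQ$,
and put $d_w=[K_w:\BQ_w]/[K:\BQ]$. Let $v$ be the place given by $|\cdot|$. We
have
\[
\sum_wd_w\log|\Delta|_w=0,\qquad
h(c_n)=\sum_wd_w\log\max(|a_n|_w,|b_n|_w).
\]
Let $H_w$ be the maximum of $1$ and of all $|f_i(t)|_w$ for $0\le t\le\ell$.
With $\epsilon_w=1$ for archimedean $w$ and $\epsilon_w=0$ otherwise,
\[
\log H_w\le\epsilon_wr_0m\log\ell
+r_0\ell\sum_{\lambda\in\Lambda}\log^+|\lambda|_w+r_0\ell^2\log^+|q|_w .
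\]
Thus $\sum_wd_w\log H_w=O(\ell^2)$. Also $\log(2D)!=O(D\ell^2)$.

{\bf The places $w\ne v$.} Expanding the determinant gives
\[
|\Delta|_w\le\bigl((2D)!\bigr)^{\epsilon_w}H_w^{2D}
\prod_n\max(|a_n|_w,|b_n|_w),
\]
where $n$ runs over the rows of $X$. For such $n$, the definition of
$E_\delta$ gives
\[
\sum_{w\ne v}d_w\log\max(|a_n|_w,|b_n|_w)
=h(c_n)-d_v\log\max(|a_n|,|b_n|)\le2\delta n^2\le8\delta T^2 .
\]
Therefore
\begin{equation}
\label{eq.other}
\sum_{w\ne v}d_w\log|\Delta|_w\le O\bigl(D(\delta T^2+\ell^2)\bigr).
\end{equation}

{\bf The place $v$.} Let $X^*$ be obtained from $X$ by replacing $a_n,b_n$
with $a^*(t),b^*(t)$. Its columns are restrictions of elements of $V_k^{r+1}$.
So $X^*$ has rank at most $3D/2$, by \eqref{eq.slow}.

By \eqref{eq.ab}, the entries of $X^*$ have absolute value at most
$e^{O(T+\ell^2)}$, and those of $X-X^*$ at most $e^{O(T+\ell^2)}|q|^{kT}$.
Expand $\det(X^*+(X-X^*))$ by multilinearity in the columns. Among the
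$2^{2D}$ terms, only those with at least $D/2$ columns from $X-X^*$ can be
nonzero. Hence
\begin{equation}
\label{eq.v}
\log|\Delta|\le\tfrac12DkT\log|q|+O\bigl(D(T+\ell^2)\bigr).
\end{equation}

Since $\log|q|<0$, the product formula together with \eqref{eq.other} and
\eqref{eq.v} gives $kT=O(\delta T^2+\ell^2+T)$. This contradicts
\eqref{eq.cond} when $C_1$ is large.
\end{proof}

\subsection{From an interval to a class}

Let $Z_n$ be the column vector with entries
\[
n^j\mu^na_{n+i},\quad n^j\mu^nb_{n+i}\qquad
(0\le j<r_0m,\quad\mu\in\Lambda^{r_0},\quad0\le i<m).
\]
Its length $s\geq2$ does not depend on $k$, and it satisfies a system
$Z_{n+1}=A(q^n)Z_n$ as in Lemma \ref{lem.zero}. Let $d_0$ and $\rho'\le1$ be
given by Lemma \ref{lem.sz} for $\rho$ and $s$. Choose, in this order,
\[
\kappa=\frac{\rho'}{2sr_0},\qquad
\eta=\min\Bigl(\frac{\kappa}{4C_1},\frac1C\Bigr),\qquad
\delta=\frac{\kappa\eta}{4C_1},
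\]
and put $\ell=\lfloor\eta T\rfloor$ and $k=\lfloor\kappa\ell\rfloor$. Then
$C_1(\delta+\eta^2)\le\kappa\eta/2$, so \eqref{eq.cond} holds for large $T$.

There are arbitrarily large $T$ with
$|E_\delta\cap[T,T+\ell)|\ge\rho\ell$. Otherwise, covering a half-line by
consecutive intervals of this form would bound the upper density of $E_\delta$
by $(1+\eta)\rho\le2\rho$. For a large such $T$, take $f,g$ from Proposition
\ref{prop.det} and put
\[
\xi_n=f(n-T)\,a_n+g(n-T)\,b_n .
\]
Then $\xi_n=P(q^n)Z_n$ for a row vector $P$ of degree at most $r_0k$, and
$\xi$ vanishes on $E_\delta\cap[T,T+\ell)$.

By Lemma \ref{lem.sz}, this set contains at least $\rho'\ell$ progressions of
length $s$ with the same difference $d\le d_0$. The number of exceptions in
Lemma \ref{lem.zero} is at most
\[
sr_0k+C_d\le\tfrac12\rho'\ell+\max_{d\le d_0}C_d<\rho'\ell .
\]
So $\xi$ vanishes on the infinite continuation of one of these progressions.
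That continuation lies in $\pi_1$, because its first two terms do.

If $f=0$, then $g\neq0$ would have infinitely many zeros, contrary to
\eqref{eq.sml}. So $f\ne0$, and on the class just found $c$ agrees with
$-g(n-T)/f(n-T)\in\calF$. This proves Theorem \ref{thm.3}. \qed

\section{Proof of Theorem \ref{thm.1}}
\label{sec.end}

\subsection{Quotients of generalized power sums}

We use the following consequence of the Subspace Theorem, due in this form to
Kulkarni, Mavraki and Nguyen.

\begin{theorem}
\label{thm.kmn}\cite[Prop.~2.2]{KMN}
Let $\mu_1,\dots,\mu_r\in\Qb^*$, with $\mu_i/\mu_j$ not a root of unity for
$i\ne j$. Let $K$ be a number field, and let $\psi$ be a positive function
with $\psi(n)=o(n)$. Then only finitely many tuples
$(n,\beta_1,\dots,\beta_r)\in\mathbb N\times(K^*)^r$ satisfy
$\sum_i\beta_i\mu_i^n=0$ and $\max_ih(\beta_i)<\psi(n)$.
\end{theorem}

\begin{lemma}
\label{lem.linear}
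If $\varphi\in\calF$, then $h(\varphi(n))=O(n)$. If
$\varphi\notin\Qb(n)$, then $\liminf_n h(\varphi(n))/n>0$.
\end{lemma}

\begin{proof}
The upper bound is clear. Write
$\varphi=\sum_\mu u_\mu(n)\mu^n\big/\sum_\mu w_\mu(n)\mu^n$ with
$\mu\in\Gamma$, and suppose that $h(\varphi(n))=o(n)$ along an infinite set.
On that set, the relation
\[
\sum_\mu\bigl(u_\mu(n)-\varphi(n)w_\mu(n)\bigr)\mu^n=0
\]
has coefficients of height $o(n)$ in a fixed number field. Apply Theorem
\ref{thm.kmn} to each possible set of nonzero coefficients. It follows that
all the coefficients vanish for large $n$ in the set. Hence
$u_\mu w_\nu=u_\nu w_\mu$ as polynomials, for all $\mu$ and $\nu$. Taking
$\nu$ with $w_\nu\ne0$ gives $\varphi=u_\nu/w_\nu\in\Qb(n)$.
\end{proof}

\subsection{The choice of the modulus}

The next lemma is a linear form of the splitting of a difference ring of
sequences along classes; compare \cite{vPS}.

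\begin{lemma}
\label{lem.N}
There is $N\geq1$ such that if $c$ agrees with $\varphi\in\calF$ on a subclass
of a class $\pi$ modulo $N$, then $c$ agrees with $\varphi$ on $\pi$.
\end{lemma}

\begin{proof}
Let $\calM$ be the $\calF$-span of the shifts of $a$ and $b$. It is
finite-dimensional, and $L\calM=\calM$. For a class $\pi$, let $\calM_\pi$ be
the subspace of elements that agree with $0$ on $\pi$. The shift $L$ maps
$\calM_{\pi+1}$ bijectively and semilinearly onto $\calM_\pi$. So
$\dim\calM_\pi$ depends only on the modulus of $\pi$. Let $N$ be a modulus for
which this dimension is largest.

If $\pi'\subset\pi$ and $\pi$ has modulus $N$, then
$\calM_\pi\subset\calM_{\pi'}$, so these spaces are equal. Apply this to
$a-\varphi b\in\calM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}

By \eqref{eq.rec}, the height of the point $(1:a_n:\dots:a_{n+m-1})$ increases
by $O(n)$ at each step. The same holds for $b$. So $h(c_n)=O(n^2)$.

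Take $N$ from Lemma \ref{lem.N}, and let $\pi$ be a class modulo $N$. Suppose
that $c$ agrees on $\pi$ with some $\varphi\in\calF$. If $\varphi\in\Qb(n)$ we
are in case (a), by the standard estimate for the height of a value of a
rational function. Otherwise we are in case (b), by Lemma \ref{lem.linear}.

If there is no such $\varphi$, then by Lemma \ref{lem.N} there is none on any
subclass of $\pi$. Theorem \ref{thm.3} then gives case (c). The height
estimates show that the three cases exclude each other. \qed

\subsection{The corollary and the example}
\label{sub.cor}

\begin{lemma}
\label{lem.den}
If $\varphi\in\calF$ agrees with a $q$-holonomic sequence on a class, then
$P(q^n)\varphi\in\calR$ for some nonzero $P\in\Qb[x]$.
\end{lemma}

\begin{proof}
Let $d$ be the modulus of the class. Then $\varphi$ satisfies a relation
\eqref{eq.recd} on the class, and hence identically, by \eqref{eq.sml}. So the
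$\Qb(q^n)$-span $W$ of the $L^{id}\varphi$, $i\geq0$, is finite-dimensional,
and $L^dW=W$.

Let $\calR'\subset\calF$ be obtained from $\calR$ by inverting the nonzero
polynomials in $q^n$. The ideal $I=\{u\in\calR:uW\subset\calR'\}$ is nonzero
and stable under $L^d$. Take a nonzero $u=\sum_\mu u_\mu(n)\mu^n\in I$, with
all $u_\mu\neq0$, and fix one $\mu$. The operator
\[
(L^d-\mu^d)^{\deg u_\mu}\prod_{\nu\ne\mu}(L^d-\nu^d)^{1+\deg u_\nu}
\]
sends $u$ to a nonzero constant multiple of $\mu^n$, which is a unit of
$\calR$. So $1\in I$ and $\varphi\in\calR'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.gap}]
In each part, the third condition implies the second, and the second implies
the first. For the remaining implications apply Theorem \ref{thm.1} with
$b=1$.

If $h(a_n)=o(n^2)$, then case (c) does not occur, so on each class modulo $N$
the sequence $a$ agrees with some $\varphi\in\calF$. Let $P$ be the product of
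the polynomials given by Lemma \ref{lem.den} for these classes. Indicator
functions of classes are generalized power sums, so $P(q^n)a_n$ is eventually
one too.

If $h(a_n)=o(n)$, then moreover each $\varphi$ lies in $\Qb(n)$. Comparing
coefficients of $q^{in}$ in $P(q^n)\varphi\in\calR$ shows that $\varphi$ is a
polynomial. If $h(a_n)=o(\log n)$, these polynomials are constant.
\end{proof}

We return to the example of Section \ref{sub.example}. Suppose that $c$ agrees
with $\varphi\in\calF$ on a class of modulus $d$. Then $\varphi\neq0$, and by
\eqref{eq.sml},
\[
\varphi(n+d)=Q(2^n)\varphi(n),\qquad
Q(x)=\prod_{i=0}^{d-1}\frac{3\cdot2^ix-1}{5\cdot2^ix-1}.
\]
By Lemma \ref{lem.den}, we can write $\varphi$ uniquely as
$\sum_{j,\mu}S_{j,\mu}(2^n)\,n^j\mu^n$, where $S_{j,\mu}\in\Qb(x)$ and $\mu$
runs over representatives of $\Gamma/2^{\BZ}$. Choose a $\mu$ that occurs, and
let $S$ be its nonzero coefficient with the largest $j$. Then
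\[
Q(x)=\mu^d\,S(2^dx)/S(x).
\]
On the set $\frac13\,2^{\BZ}$, the right side has as many zeros as poles. The
left side has $d$ zeros there and no pole. This contradiction shows that every
class falls under case (c).

\subsection{Future directions}

In case (c) of Theorem \ref{thm.1}, it is natural to ask whether $h(c_n)/n^2$
converges to a positive limit on each class to a suitable modulus. That would
be the exact arithmetic counterpart of the degree theorem of \cite{Ga}. By
Remark \ref{rem.dml}, it would also settle a case of the dynamical
Mordell--Lang conjecture.

Our argument uses the geometric decay of $q^n$ at one place. It says nothing
about the gap between $n$ and $n\log n$ for differential equations.

\begin{thebibliography}{BNZ2}

\bibitem[ABS]{ABS} B.~Adamczewski, J.~Bell and D.~Smertnig,
\emph{A height gap theorem for coefficients of Mahler functions},
J. Eur. Math. Soc. \textbf{25} (2023), 2525--2571.

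\bibitem[BHS]{BHS} J.~Bell, F.~Hu and M.~Satriano,
\emph{Height gap conjectures, $D$-finiteness, and weak dynamical
Mordell--Lang}, Math. Ann. \textbf{378} (2020); arXiv:2003.01255.

\bibitem[BNZ1]{BNZ1} J.~Bell, K.~Nguyen and U.~Zannier,
\emph{D-finiteness, rationality, and height},
Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1905.06450.

\bibitem[BNZ2]{BNZ2} J.~Bell, K.~Nguyen and U.~Zannier,
\emph{D-finiteness, rationality, and height II: lower bounds over a set of
positive density}, Adv. Math. \textbf{414} (2023); arXiv:2205.02145.

\bibitem[Be1]{Be1} J.-P.~B\'ezivin,
\emph{Une g\'en\'eralisation du th\'eor\`eme de Skolem--Mahler--Lech},
Quart. J. Math. \textbf{40} (1989), 133--138.

\bibitem[Be2]{Be2} J.-P.~B\'ezivin,
\emph{Sur les \'equations fonctionnelles aux $q$-diff\'erences},
Aequationes Math. \textbf{43} (1992), 159--176.

\bibitem[Be3]{Be3} J.-P.~B\'ezivin,
\emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere},
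Math. Nachr. \textbf{190} (1998), 31--42.

\bibitem[BB]{BB} J.-P.~B\'ezivin and A.~Boutabaa,
\emph{Sur les \'equations fonctionnelles $p$-adiques aux $q$-diff\'erences},
Collect. Math. \textbf{43} (1992), 125--140.

\bibitem[CZ]{CZ} P.~Corvaja and U.~Zannier,
\emph{Finiteness of integral values for the ratio of two linear recurrences},
Invent. Math. \textbf{149} (2002), 431--451.

\bibitem[DV]{DV} L.~Di Vizio,
\emph{Arithmetic theory of $q$-difference equations},
Invent. Math. \textbf{150} (2002), 517--578.

\bibitem[Ga]{Ga} S.~Garoufalidis,
\emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial},
Electron. J. Combin. \textbf{18} (2011), no.~2; arXiv:1005.4580.

\bibitem[GX]{GX} D.~Ghioca and J.~Xie,
\emph{The dynamical Mordell--Lang conjecture for skew-linear self-maps},
with an appendix by M.~Wibmer, Int. Math. Res. Not. (2020).

\bibitem[K+]{K+} G.~Kenison, J.~Konieczny, F.~Luca, A.~Scoones,
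M.~Shirmohammadi and J.~Worrell,
\emph{On the growth of hypergeometric sequences}, arXiv:2507.22437.

\bibitem[KMN]{KMN} A.~Kulkarni, N.~M.~Mavraki and K.~Nguyen,
\emph{Algebraic approximations to linear combinations of powers: an extension
of results by Mahler and Corvaja--Zannier},
Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1511.08525.

\bibitem[La]{La} M.~Laurent,
\emph{Sur quelques r\'esultats r\'ecents de transcendance},
Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem[Le]{Le} C.~Lech, \emph{A note on recurring series},
Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem[vPS]{vPS} M.~van der Put and M.~Singer,
\emph{Galois theory of difference equations},
Lecture Notes in Math. \textbf{1666}, Springer, 1997.

\bibitem[Ra]{Ra} J.-P.~Ramis,
\emph{About the growth of entire functions solutions of linear algebraic
$q$-difference equations}, Ann. Fac. Sci. Toulouse Math. \textbf{1} (1992),
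53--94.

\bibitem[Sh]{Sh} A.~B.~Shidlovskii, \emph{Transcendental numbers},
de Gruyter, 1989.

\bibitem[Sz]{Sz} E.~Szemer\'edi,
\emph{On sets of integers containing no $k$ elements in arithmetic
progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
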